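\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark*}{Remark}
\newtheorem{question}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\fpa}[1]{\left\lVert #1 \right\rVert}
\newcommand{\Tr}{\operatorname{Tr}}
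\newcommand{\meas}{\operatorname{meas}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We ask how large $\tau$ can be if
$\cA=\{n : \fpa{\alpha n^d}\le n^{-\tau}\}$ is to be an additive basis of
order $k$. For a random set of the same density the critical exponent is
$1-1/k$. We prove that for every $\tau<1-1/k$, all large $d$ and almost all
$\alpha$, the set $\cA$ is a basis of order $k$; this range of $\tau$ is optimal
up to the endpoint. If a set of density zero may be left unrepresented, then
the critical exponent is exactly $1-1/k$ in each fixed degree $d\ge d_1(k)$,
and in each degree $d\ge2$ when $k=2$. For Erd\H{o}s's example
$\sqrt2\,n^2$ we prove that $\cA$ is a basis of finite order for every $\tau<1$.
\end{abstract}

\title[The critical rate of decay]{Sets of recurrence as bases:\\ the critical rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

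\maketitle

\section*{Introduction}

Write $\fpa{t}$ for the distance from $t$ to $\ZZ$. For a real sequence $p(n)$,
usually a polynomial, and an exponent $0<\tau<1$, put
$$
\cA=\{0\}\cup\{n\ge1 : \fpa{p(n)}\le n^{-\tau}\}.
$$
We call $\cA$ a \emph{basis of order $k$} if the $k$-fold sumset $k\cA$ omits
only finitely many positive integers, and an \emph{almost basis of order $k$}
if it omits a set of density $0$.

The natural model for $\cA$ is a random set containing each $n$ independently
with probability $n^{-\tau}$. In this model $N$ has about $N^{k(1-\tau)-1}$
representations as a sum of $k$ elements. Almost surely, the random set is a
basis of order $k$ if $\tau<1-1/k$, and is not even an almost basis of order
$k$ if $\tau>1-1/k$ (compare \cite{ET}).

Erd\H{o}s asked whether $\{n:\fpa{\sqrt2 n^2}\le 1/\log n\}$ is a basis of
order $2$, as such a model would suggest. Konieczny \cite{Kon} proved that it
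is not, but that it is an almost basis of order $2$. He also proved that for
$d\ge3$ and almost all $\alpha$, the set $\{n:\fpa{\alpha n^d}\le\e(n)\}$ is a
basis of order $2$ whenever $\e(n)=n^{-o(1)}$. His argument in fact allows
$\e(n)=n^{-\tau}$ with a small unspecified $\tau$. Earlier, Deshouillers,
Erd\H{o}s and S\'ark\"ozy \cite{DES} had obtained a basis of order $3$ from
$p(n)=\frac{1+\sqrt5}{2}n^2$ with $\tau=\frac1{12}$. These results concern sets
far denser than the random model requires, and they leave the following
question open.

\begin{question}
Does $\cA$ remain a basis, or an almost basis, of order $k$ all the way up to
the exponent $\tau=1-1/k$?
\end{question}

The method of \cite{Kon} estimates Weyl sums one at a time. For $k=2$, known
bounds for these sums allow $\tau$ of order $d^{-2}$, and even square root
cancellation in every sum would only give $\tau<\frac14$. We therefore argue
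differently.

We begin with the quadratic case. Below, $[T]=\{1,\dots,T\}$, and ``almost
all'' refers to Lebesgue measure.

\begin{theoremA}
Let $p(n)=\alpha n^2$.
\begin{enumerate}[label=\textbf{A\arabic*.}, ref=\textbf{A\arabic*}]
\item\label{A1} For almost all $\alpha$, the set $\cA$ is an almost basis of
order $2$ for every $\tau<\frac12$, and for no $\tau>\frac12$.
\item\label{A2} For $\alpha=\sqrt2$, the set $\cA$ is a basis of finite order
for every $\tau<1$.
\end{enumerate}
\end{theoremA}

For comparison, when $\alpha$ is arbitrary the set $\cA$ in Theorem A is known
to be infinite only for $\tau<\frac23$, by a theorem of Zaharescu \cite{Zah}.
The $abc$ conjecture implies that for $\alpha=\sqrt2$ the set becomes finite
once $\tau>1$. So the range in \ref{A2} should be optimal up to the endpoint.

Our main result concerns higher degrees. It allows an arbitrary perturbation of
the monomial, and in particular arbitrary terms of lower order.

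\begin{theoremB}
Let $p(n)=\alpha n^d+g(n)$, where $g\colon\NN\to\RR$ is any fixed function, and
let $k\ge2$.
\begin{enumerate}[label=\textbf{B\arabic*.}, ref=\textbf{B\arabic*}]
\item\label{B1} If $\tau<1-1/k$ and $d\ge d_0(k,\tau)$, then for almost all
$\alpha$ the set $\cA$ is a basis of order $k$.
\item\label{B2} If $d\ge d_1(k)$, then for almost all $\alpha$ the set $\cA$ is
an almost basis of order $k$ for every $\tau<1-1/k$. One may take $d_1(2)=2$.
\item\label{B3} For any $d\ge1$ and almost all $\alpha$, the set $k\cA$ has
density $0$ for every $\tau>1-1/k$. This also holds for $k=1$.
\end{enumerate}
\end{theoremB}

Item \ref{A1} is a special case of \ref{B2} and \ref{B3}. Combining \ref{B1}
and \ref{B3}, we find that in large degree the random model predicts the order
of $\cA$ exactly.

\begin{corollary*}
Let $0<\tau<1$, with $1/(1-\tau)$ not an integer, and let $d$ be large in terms
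of $\tau$. For almost all $\alpha$, the least $k$ for which
$\{0\}\cup\{n\ge 1:\fpa{\alpha n^d}\le n^{-\tau}\}$ is a basis of order $k$ is
$\lceil 1/(1-\tau)\rceil$.
\end{corollary*}

Some lower bound on $d$ is needed in \ref{B1}: by \cite{Kon}, its conclusion
fails for $d=k=2$, $g=0$ and every $\tau>0$. Our proof gives \ref{B1} for
$\tau<1-1/k-O_k(\log\log d/\log d)$. We do not reach the full range
$\tau<1-1/k$ in a fixed degree, as we do for almost bases, and we do not treat
the endpoint $\tau=1-1/k$.

Item \ref{B3} is a counting argument, given in Section \ref{sec:neg}. Item
\ref{A2} is proved in Section \ref{sec:pell} by an explicit construction. For
the other statements we estimate moments, with respect to $\alpha$, of a
weighted count of representations. As in the work of Rudnick and Sarnak
\cite{RS} on pair correlation, this leads to diagonal equations of degree $d$.
The second moment for $k=2$ is treated in Section \ref{sec:almost}, and the
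general case in Section \ref{sec:high}.

Salberger and Wooley \cite{SW} showed by the determinant method that most
solutions of a diagonal equation of large degree come from vanishing subsums.
Lutsko, Rome and Technau \cite{LRT} strengthened this and applied it to the
higher correlations of $\alpha n^d \bmod 1$. This is the earlier work closest to
ours, and Proposition \ref{prop:paucity} is a version of their counting result.

The further difficulty here is that \emph{every} large $N$ must be represented.
The probability of failure must be summable in $N$, although the expected number
of representations is a tiny power of $N$. The equations in question contain
linear families of solutions whose members are proportional but unequal, and at
this precision we cannot afford to bound them trivially. We remove them by
using prime summands. A rank inequality then controls all remaining families,
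in moments of every order.

We use $f\ll f'$ and $f=O(f')$ interchangeably. Implied constants may depend on
$d,k,\tau$, on the order $m$ of a moment, and on small parameters $\e,\eta$.
They are always independent of the coefficients of the equations that we count.
In statements about an individual $\alpha$ they may also depend on $\alpha$ and
$g$. The published results that we need are stated in the Appendix.

\section{Failure to be a basis of order $k$}\label{sec:neg}

In all statements about almost all $\alpha$ we may assume $\alpha\in[0,1]$, by
periodicity. Since $\cA$ shrinks as $\tau$ grows, it is also enough to treat
countably many $\tau$. The exceptional set may therefore depend on $\tau$.

The following consequence of Markov's inequality and the Borel--Cantelli lemma
will be used several times.

\begin{observation}\label{obs:BC}
Suppose that $Z_T(\alpha)\ge0$ and $\int_0^1Z_T\,d\alpha\ll T^{\beta}$ as $T$
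runs over the powers of $2$. Then, for almost all $\alpha$ and all $\e>0$, we
have $Z_T(\alpha)\ll T^{\beta+\e}$ for these $T$.
\end{observation}

\begin{proof}[Proof of \ref{B3}]
The set of $\alpha\in[0,1]$ for which a given $n\ge1$ belongs to $\cA$ has
measure at most $2n^{-\tau}$. By Observation \ref{obs:BC}, for almost all
$\alpha$ we have $\abs{\cA\cap[T]}\ll T^{1-\tau+\e}$. Hence
$\abs{k\cA\cap[T]}\ll T^{k(1-\tau+\e)}$. This is $o(T)$ if $\tau>1-1/k$ and
$\e$ is small.
\end{proof}

\section{Quadratic irrationals}\label{sec:pell}

In this section $p(n)=\alpha n^2$. We prove \ref{A2} in a more general form.

\begin{theorem}\label{thm:pell}
Let $K$ be a real quadratic field in which $-2$ is a norm, such as
$\QQ(\sqrt2)$, $\QQ(\sqrt3)$ or $\QQ(\sqrt6)$, and let $\alpha\in K$. For every
$\tau<1$, the set $\cA$ is a basis of order
$$
O_\alpha\left(\frac1{1-\tau}\log\frac2{1-\tau}\right).
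$$
\end{theorem}

The starting point is an identity on a Pell conic, similar in spirit to the one
used by Danilov \cite{Dan} for Hall's problem.

\begin{lemma}\label{lem:pell}
There are integers $n_i$ $(i\ge 0)$, $a\ge3$ and $q\ge1$, and a real number
$\phi>1$, such that for all large $i$,
$$
\phi^i\ll n_i\ll\phi^i,\qquad \fpa{\alpha n_i^2}\ll\frac1{n_i},\qquad
an_i-n_{i-1}-n_{i+1}=q.
$$
\end{lemma}

\begin{proof}
Denote conjugation in $K$ by a bar. Choose $\xi>0$ in $K$ with $\xi\bar\xi=-2$,
and a unit $\phi>1$ with $\phi\bar\phi=1$. Choose an integer $c_0\ge1$ such that
$c_0\alpha$ and $c_0\xi$ are algebraic integers. Put
$$
c=c_0^2,\qquad z_i=\xi\phi^i,\qquad n_i=c(2+z_i+\bar z_i)\in\ZZ .
$$
Since $z_i\bar z_i=-2$, the constant term cancels on squaring:
$$
n_i^2=c^2\Tr(z_i^2+4z_i).
$$
It follows that
$$
\alpha n_i^2=\Tr\big(c^2\alpha(z_i^2+4z_i)\big)
+c^2(\alpha-\bar\alpha)(\bar z_i^2+4\bar z_i).
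$$
The first term is an integer and the second is $O(\phi^{-i})$. Finally, let
$a=\phi+\bar\phi\ge3$. Then $z_{i-1}+z_{i+1}=az_i$, which gives the last
relation with $q=2c(a-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pell}]
Put $\gamma=(1-\tau)/(2+\tau)$. We have $\fpa{\alpha(jn_i)^2}\ll j^2/n_i$, so
there are $c_1>0$ and $i_0$ such that
\begin{equation}\label{eq:multiples}
jn_i\in\cA\qquad\text{whenever } i\ge i_0,\quad 0\le j\le c_1n_i^{\gamma}.
\end{equation}

We draw two consequences. First, given an integer $x\ge1$, take the least
$i\ge i_0$ with $c_1n_i^{1+\gamma}\ge x$. Then $n_i\ll x^{1/(1+\gamma)}$, and
$y=\lfloor x/n_i\rfloor n_i$ satisfies
\begin{equation}\label{eq:greedy}
y\in\cA,\qquad 0\le x-y\ll x^{1/(1+\gamma)}.
\end{equation}

Second, let $N$ be large. Choose $i$ with $N^{1/2}\ll n_i\ll N^{1/2}$, and put
$J=\lfloor N^{\gamma/3}\rfloor$ and $b=J(n_{i-1}+n_{i+1})$. Note that $b=o(N)$.
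By \eqref{eq:multiples}, for $0\le j\le J$ we have
\begin{equation}\label{eq:AP}
b+jq=(J-j)n_{i-1}+ajn_i+(J-j)n_{i+1}\in3\cA .
\end{equation}

Let $s$ be the least integer with $(1+\gamma)^{-s}\le\gamma/4$. Applying
\eqref{eq:greedy} at most $s$ times, we write $N-b=y+x$ with $y\in s\cA$ and
$0\le x\ll N^{\gamma/4}$. For large $N$ we then have $x=jq+r$ with $0\le j\le J$
and $0\le r<q$. Since $0,1\in\cA$, it follows from \eqref{eq:AP} that
$N\in(s+q+2)\cA$. It remains to note that $s\ll\gamma^{-1}\log(1/\gamma)$ with
an absolute constant, and that $q$ does not depend on $\tau$.
\end{proof}

\begin{remark*}
If $\fpa{\sqrt2n^2}\le n^{-\tau}$, then $0<\abs{y^2-2n^4}\ll n^{2-\tau}$ for
some integer $y$. The $abc$ conjecture gives $\abs{y^2-2n^4}\gg n^{1-\e}$. It
therefore allows only finitely many such $n$ when $\tau>1$.
\end{remark*}

\section{Almost bases of order $2$}\label{sec:almost}

From now on $p(n)=\alpha n^d+g(n)$.

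\subsection{General strategy}

For $0<\delta\le\frac12$, let $\psi(t)=\max(0,1-\fpa t/\delta)$. Writing
$e(t)=e^{2\pi it}$, we have $\psi(t)=\sum_{h\in\ZZ}w(h)e(ht)$, where
$w(0)=\delta$ and $w(h)=\delta\left(\frac{\sin\pi\delta h}{\pi\delta h}\right)^2$
for $h\ne0$. Thus
\begin{equation}\label{eq:w}
0\le w(h)\le\delta\min\big(1,(\delta h)^{-2}\big),\qquad \sum_hw(h)=\psi(0)=1 .
\end{equation}
We regard $w$ as the law of a random integer. The symbols $\PP$ and $\EE$ refer
to a vector or matrix $h$ whose entries are independent and have this law. The
next observation is immediate from $w\le\delta$.

\begin{observation}\label{obs:prob}
The probability that $h$ satisfies $G$ given non-trivial linear equations,
involving pairwise disjoint sets of entries, is at most $\delta^G$.
\end{observation}

Let $\cH$ be the set of integer $m\times k$ matrices with no zero row.

\begin{lemma}\label{lem:moment}
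Let $\cX$ be a non-empty set of $k$-tuples of positive integers with sum $N$.
Let $\delta\le N^{-\tau}$, and let $m$ be even. Then
$$
\meas\{\alpha\in[0,1]:N\notin k\cA\}\le
\frac{\EE\left(1_{\cH}(h)\,Z(h,\cX)\right)}{(\delta^k\abs{\cX})^m},
$$
where $Z(h,\cX)$ is the number of $m\times k$ matrices $x$ with rows in $\cX$
such that
\begin{equation}\label{eq:main}
\sum_{i=1}^m\sum_{j=1}^kh_{ij}x_{ij}^d=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $R(\alpha)=\sum_{x\in\cX}\prod_{j}\psi(p(x_j))$. If $N\notin k\cA$, then
$R(\alpha)=0$. On the other hand,
$$
R(\alpha)-\delta^k\abs{\cX}=\sum_{x\in\cX}\ \sum_{h\in\ZZ^k\setminus\{0\}}
\ \prod_{j=1}^kw(h_j)\,e\big(\alpha h_jx_j^d+h_jg(x_j)\big).
$$
Raise this to the power $m$ and integrate over $\alpha$. Only the solutions of
\eqref{eq:main} survive, and the factors involving $g$ have modulus $1$. The
integral is therefore at most $\EE(1_{\cH}(h)Z(h,\cX))$, and Markov's inequality
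completes the proof.
\end{proof}

\subsection{The second moment}

We now prove the case $k=2$ of \ref{B2}, with an estimate for the exceptional
set.

\begin{theorem}\label{thm:almost2}
Let $d\ge2$ and $\tau<\frac12$. For almost all $\alpha$ we have
$\abs{[T]\setminus2\cA}\ll T^{2\tau+\e}$.
\end{theorem}

For $h\in\ZZ^4$, consider the ternary form
$$
F_h(x,y,z)=h_1x^d+h_2y^d+h_3z^d+h_4(x+y-z)^d .
$$
As $d\ge2$, this form is non-zero when $h\ne0$. Call $h$ \emph{degenerate} if
$F_h$ has a linear factor over $\QQ$ that vanishes at some point where $x$, $y$,
$z$ and $x+y-z$ are all positive.

\begin{lemma}\label{lem:degenerate}
We have $\PP(h\text{ is degenerate})\ll\delta^{2-\e}$.
\end{lemma}

\begin{proof}
Suppose first that $d=2$. For degenerate $h$ the determinant of $F_h$ vanishes,
that is,
$$
s\,h_3h_4+v\,(h_3+h_4)=0,\qquad\text{where } s=h_1+h_2,\quad v=h_1h_2 .
$$
If $sv\ne0$, this reads $(sh_3+v)(sh_4+v)=v^2$. By the divisor bound, given
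$h_1,h_2$ there are $O(\abs v^{\e/2})$ solutions $(h_3,h_4)$, each of
probability at most $\delta^2$. By \eqref{eq:w} we have
$\EE\abs{h_1h_2}^{\e/2}\ll\delta^{-\e}$, so this case contributes
$O(\delta^{2-\e})$. If $sv=0$, then either two of the $h_i$ vanish or
$h_1+h_2=h_3+h_4=0$. This has probability $O(\delta^2)$.

Now suppose that $d\ge3$. Restrict the four forms $x,y,z,x+y-z$ to the
two-dimensional rational subspace on which the linear factor vanishes. None of
them becomes zero. Any three of them are linearly independent on $\QQ^3$, so no
three become proportional. Hence they fall into at least two proportionality
classes, each of size $1$ or $2$.

The $d$-th powers of at most $d+1$ pairwise non-proportional binary linear
forms are linearly independent. So the part of $F_h$ coming from each class
vanishes separately. A class $\{i\}$ gives $h_i=0$, which has probability
$\delta$. A class $\{i,j\}$ gives $(h_i,h_j)=(ca^d,-cb^d)$ for some integers $c$
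and $a,b\ge1$. By \eqref{eq:w}, this has probability at most
$$
\delta^2+\sum_{c\ne0}\Big(\sum_{a\ge1}w(ca^d)\Big)^2
\ll\delta^2+\delta^2\sum_{c\ge1}\min\big((\delta c)^{-2/d},(\delta c)^{-4}\big)
\ll\delta ,
$$
since $2/d<1$. The events attached to different classes are independent, and
there are boundedly many partitions into classes. The total probability is
therefore $O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost2}]
Let $T$ be large and $\delta=(2T)^{-\tau}$. For $T<N\le2T$, let $\cX_N$ consist
of all pairs of positive integers with sum $N$. Take $m=2$, and identify a
$2\times2$ matrix $h$ with a vector in $\ZZ^4$. Then $\sum_NZ(h,\cX_N)$ is at
most the number of zeros of $F_h$ with $x,y,z,x+y-z\in[2T]$.

For any $h\ne0$ this number is $O(T^2)$. If $h\neq 0$ is not degenerate, then
each such zero lies on a $\QQ$-irreducible factor of degree at least $2$. By
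Fact \ref{fact:curves}, summed over the greatest common divisor of $x,y,z$,
there are then only $O(T^{1+\e})$ of them.

Lemmas \ref{lem:moment} and \ref{lem:degenerate} now give
$$
\int_0^1\#\{T<N\le2T:N\notin2\cA\}\,d\alpha
\ll\frac{T^{1+\e}+T^2\delta^{2-\e}}{\delta^4T^2}\ll T^{2\tau+\e},
$$
where the last step uses $\tau<\frac12$. We conclude by Observation
\ref{obs:BC}.
\end{proof}

\section{Higher degrees}\label{sec:high}

\subsection{Diagonal equations}

For $t\ge2$ and $0<\eta\le1$, consider the equation
\begin{equation}\label{eq:diag}
a_1x_1^d+\dots+a_tx_t^d=0,\qquad a_i\in\ZZ .
\end{equation}
Call a solution \emph{minimal} if no proper non-empty subsum of the left side
vanishes. The following proposition is essentially contained in
\cite[Section 2]{LRT}, which builds on \cite{SW}. We include a short proof.

\begin{proposition}\label{prop:paucity}
If $d\ge t^2(2t^2/\eta)^t$, then \eqref{eq:diag} has $O_{d,t,\eta}(N^\eta)$
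minimal solutions $x\in[N]^t$ with $\gcd(x_1,\dots,x_t)=1$.
\end{proposition}

\begin{proof}
We may assume that all $a_i$ are non-zero, since otherwise there are no minimal
solutions. For $t=2$ there is at most one solution to be counted, so let
$t\ge3$. Put $D=(2t^2/\eta)^t$, and let $V$ be the projective hypersurface over
$\overline\QQ$ defined by \eqref{eq:diag}.

We claim that an irreducible subvariety $W\subset V$ of positive dimension that
contains a minimal solution has degree at least $D$. By cutting $W$ repeatedly
with hyperplanes through this solution, we find an irreducible curve
$C\subset W$ through it, of degree $\Delta\le\deg W$. No coordinate and no
proper subsum vanishes identically on $C$.

Apply Fact \ref{fact:BM} to the functions $a_i(x_i/x_t)^d$ on the normalisation
of $C$. Their height is $d\Delta$. Their zeros and poles lie among the at most
$t\Delta$ points where some coordinate vanishes. Twice the genus is at most
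$\Delta^2$. Hence
$$
d\Delta\le\tfrac12t^2(t\Delta+\Delta^2).
$$
It follows that $\Delta\ge2d/t^2-t\ge D$, which proves the claim.

Now start with the irreducible components of $V$, which have dimension $t-2$.
Given an irreducible variety $W$ of dimension $r\ge1$ and bounded degree, discard
it if it contains no minimal solution. Otherwise apply Fact \ref{fact:det}, and
replace $W$ by the irreducible components of its intersections with the
hypersurfaces obtained. By the claim and B\'ezout's theorem, there are
$O(N^{(r+1)D^{-1/r}+\e})$ of these components. They have dimension $r-1$ and
bounded degree.

After $t-2$ steps we are left with $O(N^\theta)$ points, where
$\theta\le t^2D^{-1/t}+t\e$. With $\e=\eta/(2t)$ we obtain $\theta\le\eta$.
\end{proof}

A \emph{cell} of \eqref{eq:diag} is specified by a partition of $[t]$ into
\emph{blocks} $I$ and, for each block, a vector $(u_i)_{i\in I}$ of positive
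integers with greatest common divisor $1$ such that
\begin{equation}\label{eq:block}
\sum_{i\in I}a_iu_i^d=0 .
\end{equation}
The cell consists of all $x$ such that, for each block $I$, there is a positive
integer $y_I$ with $x_i=y_Iu_i$ for $i\in I$. Note that a block $\{i\}$ can only
occur if $a_i=0$. Put
$$
d_*(t,\eta)=t^2(2t^3/\eta)^t .
$$

\begin{lemma}\label{lem:cells}
If $d\ge d_*(t,\eta)$, then the solutions $x\in[N]^t$ of \eqref{eq:diag} are
covered by $O_{d,t,\eta}(N^\eta)$ cells, uniformly in $a\in\ZZ^t$.
\end{lemma}

\begin{proof}
Split a solution into minimal vanishing subsums. There are $O_t(1)$ possible
partitions. For a block of size $1$ we have $u_i=1$. For each larger block,
Proposition \ref{prop:paucity} with $\eta/t$ in place of $\eta$ leaves
$O(N^{\eta/t})$ choices for $(u_i)_{i\in I}$.
\end{proof}

Let $S$ be a non-empty subset of a cell. We call a block $I$ \emph{free} if $y_I$
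takes at least two values on $S$, and \emph{fixed} otherwise. The collection of
free blocks is the \emph{pattern} of $S$. There are only $O_t(1)$ possible
patterns. Primes enter through the following observation.

\begin{observation}\label{obs:prime}
Suppose that $I$ is free, that $i\in I$, and that $x_i$ is prime for all
$x\in S$. Then $u_i=1$. If this applies to every $i\in I$, then the coordinates
in $I$ are equal and $\sum_{i\in I}a_i=0$.
\end{observation}

\begin{proof}
For some $x\in S$ we have $y_I>1$, and $y_Iu_i$ is prime. The last statement
then follows from \eqref{eq:block}.
\end{proof}

Thus a free block of primes imposes a linear equation on $a$ that depends only
on the block, and not on the cell. This is what allows us to average over the
coefficients.

\subsection{Bases of order $k\ge3$}\label{sec:k3}

Throughout this subsection and the next, $\tau<1-1/k$ and $N$ is large. We put
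$$
\delta=N^{-\tau},\qquad X=\delta N,\qquad \mu=X^k/N,\qquad
\kappa=\min\big(k(1-\tau)-1,\ 1-\tau\big)>0,
$$
so that $X\ge N^\kappa$ and $\mu\ge N^\kappa$. Item \ref{B1} will follow from
the next estimate.

\begin{proposition}\label{prop:main}
Let $k\ge2$, let $m$ be even, and let $d\ge d_*(km,1)$. There is a set $\cX_N$
of $k$-tuples of positive integers with sum $N$ such that
$$
\abs{\cX_N}\gg\frac{N^{k-1}}{(\log N)^{k}},\qquad
\EE\left(1_{\cH}(h)Z(h,\cX_N)\right)\ll\mu^mN^{1-\kappa m/(k+1)} .
$$
\end{proposition}

\begin{proof}[Proof of \ref{B1} assuming Proposition \ref{prop:main}]
Let $m$ be the least even integer with $m\ge3(k+1)/\kappa$, and put
$d_0(k,\tau)=d_*(km,1)$. We have $\delta^k\abs{\cX_N}\gg\mu(\log N)^{-k}$, so
Lemma \ref{lem:moment} gives
$$
\meas\{\alpha\in[0,1]:N\notin k\cA\}\ll N^{-2}(\log N)^{km}.
$$
This is summable, and the Borel--Cantelli lemma applies.
\end{proof}

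Note that $\log d_0\ll_k\kappa^{-1}\log(2/\kappa)$. This gives the rate quoted in
the Introduction.

\begin{proof}[Proof of Proposition \ref{prop:main} for $k\ge3$]
Put $c_1=\dots=c_{k-1}=1$, and choose $c_k\in\{1,2\}$ with
$c_k\equiv N-k+1\pmod2$. Let
\begin{equation}\label{eq:XN}
\cX_N=\Big\{(c_1p_1,\dots,c_kp_k): p_j\text{ prime},\ \sum_jc_jp_j=N\Big\}.
\end{equation}

For the lower bound on $\abs{\cX_N}$, choose odd primes
$p_3,\dots,p_k\le N/(4k)$. This can be done in $\gg(N/\log N)^{k-2}$ ways. The
number $n=N-\sum_{j\ge3}c_jp_j$ is even and lies in $[N/2,N]$, and each value of
$n$ arises at most $N^{k-3}$ times. By Fact \ref{fact:goldbach} with $B=k$, for
most choices $n$ has $\gg N/(\log N)^2$ representations as $p_1+p_2$. Hence
$\abs{\cX_N}\gg N^{k-1}(\log N)^{-k}$.

Now fix $h\in\cH$. Equation \eqref{eq:main} is an instance of \eqref{eq:diag} in
the $km$ primes $p_{ij}\le N$, with coefficients $a_{ij}=h_{ij}c_j^d$. By Lemma
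\ref{lem:cells}, the solutions counted by $Z(h,\cX_N)$ are covered by $O(N)$
cells. Let $S\neq\emptyset$ be the set of these solutions in one cell. Let $\Pi$
be its pattern, and let $G=\abs{\Pi}$. By Observation \ref{obs:prime},
\begin{equation}\label{eq:constraints}
\sum_{(i,j)\in I}h_{ij}c_j^d=0\qquad\text{for all } I\in\Pi .
\end{equation}
For a given $\Pi$, this event has probability at most $\delta^G$, by Observation
\ref{obs:prob}.

A point of $S$ is determined by the $G$ numbers $y_I\in[N]$, $I\in\Pi$. These
satisfy the $m$ linear equations $\sum_jc_jp_{ij}=N$, whose matrix is
$$
M_{iI}=\sum_{j:\,(i,j)\in I}c_j\qquad(i\in[m],\ I\in\Pi).
$$
The rank $\rho$ of $M$ depends only on $\Pi$, and $\abs S\le N^{G-\rho}$.
Summing over cells and taking expectations, we obtain
\begin{equation}\label{eq:patterns}
\EE\left(1_{\cH}(h)Z(h,\cX_N)\right)\ll N\max_{\Pi}X^GN^{-\rho}.
\end{equation}
The maximum is over those $\Pi$ for which \eqref{eq:constraints} has a solution
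$h\in\cH$.

Fix such a $\Pi$. Choose $\rho$ rows of $M$ that form a basis of its row space,
and call their indices \emph{basic}. Call a position $(i,j)$ basic if $i$ is
basic. No column of $M$ is zero, so every free block contains a basic position.
Hence $E=k\rho-G$ is non-negative. We claim that
\begin{equation}\label{eq:rank}
m\le(k+1)(E+m-\rho).
\end{equation}

Call a basic position \emph{private} if it lies in a free block containing no
other basic position. Let $b_I\ge1$ be the number of basic positions in the free
block $I$, and let $b$ be the number of basic positions in no free block. Then
$$
E=b+\sum_{I\in\Pi}(b_I-1).
$$
So the number of basic positions that are not private is
$b+\sum_{b_I\ge2}b_I\le2E$. In particular, at most $2E$ basic rows contain such
a position.

Consider a basic row $i$ all of whose positions are private. Since $h\in\cH$, we
have $h_{ij}\ne0$ for some $j$. By \eqref{eq:constraints}, the block of $(i,j)$
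contains another position, which is necessarily not basic. Different rows $i$
give different blocks, and so different non-basic positions. There are therefore
at most $k(m-\rho)$ rows of this kind. Altogether $\rho\le2E+k(m-\rho)$, and
\eqref{eq:rank} follows.

By \eqref{eq:rank},
$$
X^GN^{-\rho}=\mu^\rho X^{-E}\le\mu^mN^{-\kappa(E+m-\rho)}
\le\mu^mN^{-\kappa m/(k+1)} .
$$
Substituting this into \eqref{eq:patterns} completes the proof.
\end{proof}

\subsection{Bases of order $2$}

For $k=2$ we cannot make both summands prime, as this would require the Goldbach
conjecture. One prime suffices, provided that it lies in a suitable range.

\begin{proof}[Proof of Proposition \ref{prop:main} for $k=2$]
Let
$$
\cX_N=\{(x,N-x): x\text{ prime},\ N/3<x<N/2\},
$$
so that $\abs{\cX_N}\gg N/\log N$. Fix $h\in\cH$, and apply Lemma
\ref{lem:cells} to \eqref{eq:main} in the $2m$ variables $x_{ij}$. As before we
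get $O(N)$ cells. Let $S\ne\emptyset$ be the set of solutions with rows in
$\cX_N$ that lie in one of them.

Suppose that a free block $I$ contains a position $(i,1)$. By Observation
\ref{obs:prime} we have $u_{i1}=1$, so every coordinate in $I$ is an integer
multiple of $x_{i1}$. All coordinates lie in $(N/3,2N/3)$, so those in $I$ are
equal to $x_{i1}$. In particular they are less than $N/2$, and belong to the
first column. Thus every free block lies in a single column, and every free
block $I$ in the first column satisfies
\begin{equation}\label{eq:k2}
\sum_{(i,j)\in I}h_{ij}=0 .
\end{equation}

Since $x_{i1}+x_{i2}=N$, the two positions of a row are either both in free
blocks or both in fixed blocks. Form a graph on the rows of the first kind, by
joining two rows when some block meets both. Let $C$ be the number of its
connected components. Within the given cell, one coordinate of a component
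determines all the others. Hence $\abs S\le N^C$.

We claim that each component contains two blocks satisfying \eqref{eq:k2}. This
is clear if it contains two blocks in the first column. Otherwise it contains
exactly one. Then all its first coordinates are equal, and so are all its second
coordinates. Every block of the component in the second column then has all
$u_{i2}=1$, and satisfies \eqref{eq:k2} by \eqref{eq:block}. This proves the
claim.

The $2C$ equations so obtained can be chosen to depend only on the pattern of
$S$. By Observation \ref{obs:prob}, they hold with probability at most
$\delta^{2C}$. Moreover, a component consisting of a single row $i$ would give
$h_{i1}=h_{i2}=0$, contrary to $h\in\cH$. So $C\le m/2$. Summing over cells and
patterns, and recalling that $\mu=N\delta^2\ge N^\kappa$, we obtain
$$
\EE\left(1_{\cH}(h)Z(h,\cX_N)\right)\ll N\max_{C\le m/2}(N\delta^2)^C
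\le N\mu^{m/2}\le\mu^mN^{1-\kappa m/3}.\qedhere
$$
\end{proof}

\subsection{Almost bases of order $k$}

For almost bases the second moment is enough, and we may also average over $N$.
This makes the required degree independent of $\tau$.

\begin{proof}[Proof of \ref{B2}]
By Theorem \ref{thm:almost2} we may assume that $k\ge3$. Put $\eta=1/(2k)$ and
$d_1(k)=d_*(2k,\eta)$. Let $\tau<1-1/k$, let $T$ be large, and put
$\delta=(2T)^{-\tau}$ and $X=2\delta T$. Then $X^k\ge T$.

Let $N$ range over the integers in $(T,2T]$ of one parity, so that the $c_j$ in
\eqref{eq:XN} are fixed. Take $m=2$. Then $\sum_NZ(h,\cX_N)$ counts solutions of
\eqref{eq:main} with $x_{ij}=c_jp_{ij}$, for primes $p_{ij}\le2T$ satisfying
\begin{equation}\label{eq:samesum}
\sum_jc_jp_{1j}=\sum_jc_jp_{2j}.
\end{equation}
For each $h\in\cH$ we cover these solutions by $O(T^\eta)$ distinct cells, and
let $S$ be the set of solutions in one of them. As in Section \ref{sec:k3}, a
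pattern with $G$ free blocks forces \eqref{eq:constraints}, which has probability
at most $\delta^G$. We have $G\le2k-1$, since otherwise all blocks would be
singletons and $h=0$. There are three cases, determined by the pattern.

Suppose first that \eqref{eq:samesum} is a non-trivial equation in the free
variables $y_I$. Then $\abs S\le(2T)^{G-1}$, and these cells contribute
$O(T^{\eta-1}X^{2k-1})$ to the expectation.

In the remaining cases every $y_I$ has coefficient zero in \eqref{eq:samesum}.
So every free block meets both rows, and $G\le k$. The cells with $G\le k-1$
contribute $O(T^\eta X^{k-1})$, which is again $O(T^{\eta-1}X^{2k-1})$.

Finally, if $G=k$, then the free blocks are $k$ pairs covering all positions,
and all $u_{ij}$ equal $1$. The cell is then determined by its pattern. For each
$h$ there are only $O(1)$ such cells, so they contribute $O(X^k)$.

Since $\delta^k\abs{\cX_N}\gg X^kT^{-1}(\log T)^{-k}$, Lemma \ref{lem:moment}
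applied to both parities gives
$$
\int_0^1\#\{T<N\le2T:N\notin k\cA\}\,d\alpha
\ll\left(\frac{T^2}{X^k}+\frac{T^{1+\eta}}{X}\right)(\log T)^{2k}.
$$
Here $X^k\ge T^{k(1-\tau)}$ with $k(1-\tau)>1$, and $X\ge T^{1/k}=T^{2\eta}$. The
right side is therefore $O(T^{1-c})$ for some $c>0$. Observation \ref{obs:BC}
completes the proof.
\end{proof}

\appendix
\section{Appendix: Diophantine tools}

The first two facts come from the determinant method. What matters for us is
that their implied constants do not depend on the coefficients.

\begin{fact}[Heath-Brown, {\cite[Theorem 3]{HB}}]\label{fact:curves}
A ternary form of degree $\Delta$ with integer coefficients that is irreducible
over $\QQ$ has $O_{\Delta,\e}(N^{2/\Delta+\e})$ primitive integer zeros with
coordinates at most $N$ in absolute value.
\end{fact}

\begin{fact}[Broberg, {\cite[Theorem 1]{Bro}}; see also \cite{SW}]\label{fact:det}
Let $W$ be an irreducible subvariety of projective $n$-space over
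$\overline\QQ$, of dimension $r\ge1$ and degree $\Delta$. The rational points of
$W$ of height at most $N$ lie on
$$
O_{n,\Delta,\e}\big(N^{(r+1)\Delta^{-1/r}+\e}\big)
$$
hypersurfaces of degree $O_{n,\Delta,\e}(1)$, none of which contains $W$.
\end{fact}

The substantial case is that of $W$ defined over $\QQ$. Otherwise the rational
points of $W$ also lie on a different conjugate of $W$, and a single
hypersurface suffices.

The next fact is a slightly weakened form of the theorem of Brownawell and
Masser.

\begin{fact}[\cite{BM}]\label{fact:BM}
Let $C$ be a smooth projective curve of genus $\gamma$ over an algebraically
closed field of characteristic $0$. Let $f_1,\dots,f_t$ be non-zero rational
functions on $C$ whose zeros and poles lie in a finite set $\Sigma$. Suppose that
$f_1+\dots+f_t=0$ and that no proper non-empty subsum vanishes. Then their
height satisfies
$$
-\sum_{P\in C}\min_i\operatorname{ord}_P(f_i)\le\tfrac12t^2\big(\abs\Sigma+2\gamma\big).
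$$
\end{fact}

\begin{fact}[Chudakov, van der Corput, Estermann; see {\cite[Section 3.2]{Vau}}]
\label{fact:goldbach}
For every $B>0$, all but $O_B(N(\log N)^{-B})$ even integers $n\in[N/2,N]$ have
$\gg N(\log N)^{-2}$ representations as a sum of two primes.
\end{fact}

\end{document}
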